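# Stable SDEs on the line with measure drift: beyond the Kato class, and the sharp condition for drifts of one sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dX_t=dL_t+\mu(X_t)\,dt$, where $L$ is a symmetric $\alpha$-stable process on $\mathbb R$, $1<\alpha<2$, and $\mu$ is a finite measure. We prove strong existence and unconditional pathwise uniqueness for a scale-critical class of signed measures that strictly contains the endpoint Kato class $K_{\alpha-1}$. For drifts of one sign no size condition is needed: the equation is solvable for all restrictions of $\mu$ exactly when a Wolff potential is finite $\mu$-almost everywhere, and it is then strongly well posed. This includes every nonnegative $L^1$ drift, however supercritical.

## 1. Introduction

Let $\mathbb Ee^{i\xi L_t}=e^{-t|\xi|^\alpha}$ with $1<\alpha<2$, and put $s=2-\alpha$. For a finite signed measure $\mu$ on $\mathbb R$ we consider
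$$dX_t=dL_t+\mu(X_t)\,dt.\tag{1}$$

### Previous results

Recall that $\mu\in K_\eta$ if $\sup_y\int_{B(y,r)}|y-z|^{\eta-1}|\mu|(dz)\to0$ as $r\to0$.

The best result I know for (1) is due to Mytnik and Weinberger [MW]. They prove weak well-posedness for $\mu\in K_{\alpha-1}$, following [KS, CW], and strong well-posedness for $\mu\in K_\eta$ with $\eta<\alpha-1$. They also show that existence can fail in $K_\eta$ for $\eta>\alpha-1$. Strong well-posedness at the endpoint is not obtained there.

The theory of distributional drifts [ABM, CM, KP] is subcritical for the stable scaling. For instance, [ABM] gives strong well-posedness in $B^\beta_{\infty,\infty}$ for $\beta>(1-\alpha)/2$. Small critical function-valued drifts are treated in higher dimensions by Kinzebulatov and Madou [KM] and by Kinzebulatov and Yue [KY]. They construct weak solutions, and uniqueness is conditional on additional estimates.

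### Setting

Filtrations satisfy the usual conditions. A *perturbed process* is a process $X=X_0+L+A$, where $X_0$ is $\mathcal F_0$-measurable, $L$ is an $(\mathcal F_t)$-stable process, and $A$ is continuous, adapted and of finite variation, with $A_0=0$.

Fix an even smooth probability density $\varphi$ supported in $[-1,1]$ and let $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$. On other functions and measures, a subscript $\varepsilon$ denotes convolution with $\varphi_\varepsilon$. The letter $m$ always denotes a finite nonnegative measure, and $\|\cdot\|$ is total variation.

Put $\ell^{\varepsilon,y}_t=\int_0^t\varphi_\varepsilon(y-X_r)\,dr$. We say that $X$ *has local time $\ell$ with respect to $m$* if $\ell^y_t$ is jointly measurable, continuous and nondecreasing in $t$, and
$$\sup_{t\le T}|\ell^{\varepsilon,y}_t-\ell^y_t|\to0\quad\text{in }\mathbb P\otimes m\text{-measure, for every }T.$$

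**Definition 1.** A perturbed process *solves* (1) if it has a local time with respect to $|\mu|$ and, almost surely for all $t$,
$$\int\ell^y_t\,|\mu|(dy)<\infty,\qquad A_t=\int\ell^y_t\,\mu(dy).$$

No moment bound or Krylov estimate is assumed. For $\mu=b\,dy$ this is the classical notion of solution, and for $\mu\in K_{\alpha-1}$ it is the notion used in [MW] (Lemma 8).

We call (1) *strongly well posed* if, for every $(X_0,L)$ on every filtered space, there is exactly one solution, and it is adapted to the augmented filtration of $(X_0,L)$. Let $X^\varepsilon$ be the classical solution with the smooth drift $\mu_\varepsilon$.

### New results

Define the Wolff potential and the energy of $m$ by
$$W^m(y)=\int_0^1\Big(\frac{m(B(y,r))}{r^s}\Big)^2\frac{dr}r,\qquad \mathcal E(m)=\iiint\frac{m(dy_1)m(dy_2)m(dy_3)}{\operatorname{diam}\{y_1,y_2,y_3\}^{2s}}.$$
Call $m$ *Wolff-finite* if $W^m<\infty$ $m$-a.e. With $I$ ranging over intervals and $0/0=0$, put
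$$[m]_r=\sup_{|I|\le r}\big(\mathcal E(m|_I)/m(I)\big)^{1/2},\qquad [m]=\lim_{r\to0}[m]_r .$$

**Theorem A (signed drifts).** There is $\eta_0=\eta_0(\alpha)>0$ such that (1) is strongly well posed for every finite signed measure with $[\,|\mu|\,]<\eta_0$. The solution is strong Markov, and $X^\varepsilon$ converges to it in probability, locally uniformly in time.

**Theorem B (drifts of one sign).** Let $\mu\ge0$ be any finite measure, and let $\mu_{\rm reg}$ be its restriction to $\{W^\mu<\infty\}$.

1. The equation with drift $\mu_{\rm reg}$ is strongly well posed, and its solution is strong Markov. The processes $X^\varepsilon$, built from the whole of $\mu$, converge to this solution in probability, locally uniformly in time.
2. Every solution with drift $\mu$ is a solution with drift $\mu_{\rm reg}$. Hence pathwise uniqueness always holds. If $\mu_{\rm reg}=0\ne\mu$, there is no solution on any probability space.
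3. The measure $\mu$ is Wolff-finite if and only if the equation with drift $\mu|_E$ has a weak solution for every Borel set $E$.

Nonpositive drifts follow by reflection.

**Corollary C.** Let $q=1/(\alpha-1)$. Equation (1) is strongly well posed for:

1. every finite signed $\mu\in K_{\alpha-1}$;
2. every $b\in L^1\cap L^q$, and every $b\in L^1$ with small $L^{q,\infty}$ norm;
3. every $b\in L^1$ with $b\ge0$.

Moreover, let $m_\gamma$, $\gamma\ge0$, be a Cantor measure with $m_\gamma(B(y,r))\asymp r^s(\log\frac1r)^{-\gamma}$ for small $r$ and $y$ in its support. It belongs to $K_{\alpha-1}$ only if $\gamma>1$. For every $c\neq0$, the equation with drift $cm_\gamma$ is strongly well posed if $\gamma>1/2$ and has no solution if $\gamma\le1/2$.

Item 1 alone improves the main theorem of [MW]. Smallness cannot be removed from Theorem A (Section 7), but I do not determine the best $\eta_0$. Distributional drifts that are not measures are not treated.

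The proofs use the fact that the derivative of the resolvent kernel is an odd Calderón–Zygmund kernel of dimension $s\in(0,1)$. The Kato condition discards this cancellation. We exploit it through Melnikov's symmetrization [Me], whose positivity for $s<1$ and relation to Wolff potentials come from the work of Prat and of Mateu, Prat and Verdera [MPV].

## 2. The kernel

Let $\Delta_\alpha$ be the generator of $L$, let $u^\lambda$ be its $\lambda$-resolvent density, and put $k^\lambda=-(u^\lambda)'$. We omit $\lambda$ when it is fixed. Scaling gives $u^\lambda(y)=\lambda^{1/\alpha-1}u^1(\lambda^{1/\alpha}y)$. Rotating the contour in the Fourier integral gives
$$u^1(y)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{t^\alpha e^{-t|y|}\,dt}{1+2t^\alpha\cos(\pi\alpha/2)+t^{2\alpha}} .$$
Thus $0<u\le C(1+|y|)^{-1-\alpha}$ and $k$ is odd. On $(0,\infty)$ the functions $k$ and $-k'$ are positive and decreasing, and
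$$k(y)+y|k'(y)|\le C\min(y^{-s},y^{-2-\alpha}).\tag{2}$$
As $y\downarrow0$ we have $k(y)\sim cy^{-s}$ and $-yk'(y)/k(y)\to s$.

Consider three points on the line with consecutive gaps $a\le a'$, in either order, and diameter $d=a+a'$. For an odd kernel $\kappa$,
$$S_\kappa(y_1,y_2,y_3):=\sum_{i=1}^3\prod_{j\ne i}\kappa(y_i-y_j)=\kappa(a')\kappa(d)-\kappa(a)\big(\kappa(a')-\kappa(d)\big).\tag{3}$$

**Lemma 2.** There are $c_0,r_0,C>0$ such that $S_k\ge c_0d^{-2s}1_{\{d\le r_0\}}-C(1+d)^{-4}$.

*Proof.* Fix $\theta\in(s,1)$ and $r_0$ such that $y^\theta k(y)$ increases on $(0,r_0]$. If $d\le r_0$, then
$$k(a')-k(d)\le k(a')\big(1-(a'/d)^\theta\big)\le k(a')\frac ad,\qquad k(a)\frac ad\le k(d)\Big(\frac ad\Big)^{1-\theta}\le2^{\theta-1}k(d).$$
Hence $S_k\ge(1-2^{\theta-1})k(d)^2$. If $d>r_0$, then $S_k\ge-ak(a)|k'(d/2)|\ge-Cd^{-3-\alpha}$. ∎

**Lemma 3.**

(a) We have $m(I)\le[m]_{|I|}|I|^s$ and $[m+m']_r\le2\max([m]_r,[m']_r)$. If $\mathcal E(m)<\infty$ or $[m]<\infty$, then $m$ is Wolff-finite.

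(b) If $m'\ll m$, then for $m'$-a.e. $y$, $W^{m'}(y)$ is finite exactly when $W^m(y)$ is.

(c) If $m$ is Wolff-finite, there are Borel sets $E_j$ with $m(E_j^c)\to0$ and $[m|_{E_j}]=0$.

*Proof.* Clearly $\mathcal E(m|_I)\ge m(I)^3|I|^{-2s}$. By Fubini's theorem,
$$\mathcal E(m)=c\int_0^\infty\!\!\int m(B(y,r))^3\,dy\,\frac{dr}{r^{2s+2}}\asymp\int\!\!\int_0^\infty\Big(\frac{m(B(y,r))}{r^s}\Big)^2\frac{dr}r\,m(dy).$$
The first formula gives $\mathcal E(m+m')\le4\mathcal E(m)+4\mathcal E(m')$, and (a) follows.

Part (b) holds because $m'(B(y,r))/m(B(y,r))$ has a finite positive limit $m'$-a.e.

For (c), Egorov's theorem gives sets $E_j$ on which $\int_0^{4r}(m(B(y,t))/t^s)^2\,dt/t\to0$ uniformly as $r\to0$. By the second formula, the supremum of this integral over $E_j$ bounds $c[m|_{E_j}]_r^2$. ∎

Call $\kappa\in C^1(\mathbb R)$ *standard* if it is odd and $|\kappa(y)|+|y\kappa'(y)|\le|y|^{-s}$. We use the following case of the non-homogeneous $T(1)$ and weak-type theorems of Nazarov, Treil and Volberg [NTV1, NTV2]; see also [T, Chapters 2 and 9].

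> Let $\kappa$ be standard. Suppose that $m(I)\le|I|^s$ and $\int_I|\kappa*(m|_I)|^2dm\le C_1m(I)$ for all intervals $I$. Then $\|\kappa*(fm)\|_{L^2(m)}\le C\|f\|_{L^2(m)}$, and $m(|\kappa*\sigma|>t)\le C\|\sigma\|/t$ for all finite signed measures $\sigma$. Here $C=C(s,C_1)$.

The next lemma is a local form of the Mateu–Prat–Verdera criterion [MPV, JN].

**Lemma 4.** If $\kappa$ is standard and supported in $[-\delta,\delta]$, then, with $C=C(s)$,
$$\|\kappa*(fm)\|_{L^2(m)}\le C[m]_{3\delta}\|f\|_{L^2(m)},\qquad m(|\kappa*\sigma|>t)\le C[m]_{3\delta}\|\sigma\|/t .$$

*Proof.* By (3), $|S_\kappa|\le Cd^{-2s}$. Hence
$$3\int_I|\kappa*(m|_I)|^2dm=\iiint_{I^3}S_\kappa\,dm^{\otimes3}\le C\mathcal E(m|_I).$$
Partition $\mathbb R$ into intervals $J$ of length $\delta$. Apply the quoted theorem to $m|_{3J}/[m]_{3\delta}$, with $f1_{3J}$ and $\sigma|_{3J}$, and sum over $J$. ∎

Fix an even smooth $\chi$ with $1_{[-1/2,1/2]}\le\chi\le1_{[-1,1]}$, and put $\chi^\delta=\chi(\cdot/\delta)$. By (2) and scaling, $\chi^\delta k^\lambda_\varepsilon$ is standard up to a factor depending only on $\alpha$.

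Write $\sigma^n\rightharpoonup\sigma$ if $\sup_n\|\sigma^n\|<\infty$ and $\sigma^n(f)\to\sigma(f)$ for all $f\in C_0(\mathbb R)$.

**Lemma 5 (compactness).** Let $m$ be Wolff-finite. For every finite signed $\sigma$, the functions $k_\varepsilon*\sigma$ converge in $m$-measure to a limit $K\sigma$, linear in $\sigma$. If $\sigma^n\rightharpoonup\sigma$ and $\varepsilon_n\to0$, then both $K\sigma^n$ and $k_{\varepsilon_n}*\sigma^n$ converge to $K\sigma$ in $m$-measure.

*Proof.* For any finite family with $\sum_i\|\sigma_i\|\le M$, Lemmas 3(c) and 4 give
$$m\Big(\max_i|(\chi^\delta k_\varepsilon)*\sigma_i|>t\Big)\le\inf_j\Big(m(E_j^c)+C[m|_{E_j}]_{3\delta}\,M/t\Big).\tag{4}$$
The right side does not depend on $\varepsilon$ and tends to $0$ as $\delta\to0$.

For fixed $\delta$, the kernels $(1-\chi^\delta)k_\varepsilon$ converge uniformly to $(1-\chi^\delta)k\in C_0$. Therefore $k_\varepsilon*\sigma$ as $\varepsilon\to0$, and $((1-\chi^\delta)k)*\sigma$ as $\delta\to0$, have a common limit in measure, uniformly over $\|\sigma\|\le M$. The last assertion follows because $((1-\chi^\delta)k)*\sigma^n\to((1-\chi^\delta)k)*\sigma$ pointwise. ∎

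If $k*\sigma$ agrees Lebesgue-a.e. with a continuous function, then $K\sigma$ is that function.

## 3. Local times

Fix $\lambda>0$ and a perturbed process $X$. A *weight* is a bounded, nonnegative, adapted, càdlàg process $H$ of finite variation such that
$$\mathbb E\int e^{-\lambda t}\big(|dH_t|+H_t|dA_t|\big)<\infty .$$
Time integrals are over $[0,\infty)$, with $H_{0-}=0$. A *localizing time* is a bounded stopping time $\tau$ up to which the variation of $A$ is bounded. In that case $1_{[0,\tau)}$ is a weight.

Define random measures
$$\boldsymbol\pi(f)=\int e^{-\lambda t}f(X_t)\,dH_t,\qquad\boldsymbol\nu(f)=\int e^{-\lambda t}H_tf(X_t)\,dA_t,$$
and put $\pi^H=\mathbb E\boldsymbol\pi$, $\nu^H=\mathbb E\boldsymbol\nu$ and $g^H(f)=\mathbb E\int e^{-\lambda t}H_tf(X_t)\,dt$. When $H=1$ we omit it. Then $\pi$ is the law of $X_0$, $g$ is the Green measure, and we call $\nu$ the *drift measure*.

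As in the Tanaka formulas of [SY, MW], apply Itô's formula to $e^{-\lambda t}H_tu_\varepsilon(y-X_t)$. Since $(\lambda-\Delta_\alpha)u_\varepsilon=\varphi_\varepsilon$,
$$\int e^{-\lambda t}H_t\,d\ell^{\varepsilon,y}_t=u_\varepsilon*\boldsymbol\pi(y)+k_\varepsilon*\boldsymbol\nu(y)+N^\varepsilon(y),\tag{5}$$
where $N^\varepsilon(y)$ is a square-integrable compensated jump integral. Taking expectations shows that $g^H$ has the density
$$g^H=u*\pi^H+k*\nu^H\ge0.\tag{6}$$

If $dA=b(X)\,dt$ with $b$ bounded, (6) reads $g=u*\pi+k*(bg)$. Since $k\in L^1\cap L^r$ for some $r>1$, finitely many applications of Young's inequality show that $g$ is then bounded and continuous.

When $X$ has a local time, put $h^H(y)=\mathbb E\int e^{-\lambda t}H_t\,d\ell^y_t$. The function $\ell^y$ is continuous, and it is constant near any time at which $y\notin\{X_t,X_{t-}\}$. Hence $d\ell^y$ is carried by $\{t:X_t=y\}$. In particular, solutions of (1) satisfy $\nu^H=h^H\mu$.

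**Proposition 6.** Let $m$ be Wolff-finite. Every perturbed process has a local time with respect to $m$, and for every weight $H$,
$$h^H=u*\pi^H+K\nu^H\quad m\text{-a.e.}\tag{7}$$

*Proof. Step 1: $N^\varepsilon(y)$ converges in $L^2(\mathbb P)$ for $m$-a.e. $y$.* By (2),
$$|u_\varepsilon(z+w)-u_\varepsilon(z)|\le C|w|(|z|+|w|)^{-s}.$$
The square of this bound, integrated against the Lévy measure $c|w|^{s-3}dw$, equals $C|z|^{-s}$. By the Itô isometry and dominated convergence, it suffices to show that $|\cdot|^{-s}*g^H$ is finite $m$-a.e.

By (2) and (6), this function is at most $C+C|\cdot|^{-s'}*|\nu^H|$ for some $s'\in(0,s)$. That is integrable against each $m|_{E_j}$, by the growth bound in Lemma 3(a).

*Step 2: existence of $\ell$.* Let $\tau$ be localizing. With $H=1_{[0,t\wedge\tau)}$, formula (5) becomes
$$\Lambda^\varepsilon_t(y):=\int_0^{t\wedge\tau}e^{-\lambda r}d\ell^{\varepsilon,y}_r=U^\varepsilon_t(y)+k_\varepsilon*\boldsymbol\nu_t(y),$$
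where $U^\varepsilon$ collects the first and third terms. It is continuous in $t$, because the other two terms are. By Step 1 and Doob's inequality, it converges uniformly in $t$, in $\mathbb P\otimes m$-measure. By Lemma 5, $\Lambda^\varepsilon_t$ therefore converges in measure for each fixed $t$.

Take a partition $(t_i)$ of a time interval containing $[0,\tau]$, and set $\sigma_i=\boldsymbol\nu_{t_{i+1}}-\boldsymbol\nu_{t_i}$. The sum $\sum_i\|\sigma_i\|$ is bounded, and $\max_i\|\sigma_i\|\to0$ with the mesh, because $A$ is continuous. Use (4) for $\chi^\delta k_\varepsilon$ and the bound $C\delta^{-s}$ for $(1-\chi^\delta)k_\varepsilon$. This gives $\max_i|k_\varepsilon*\sigma_i|\to0$ in measure with the mesh, uniformly in $\varepsilon$.

Thus $\max_i(\Lambda^\varepsilon_{t_{i+1}}-\Lambda^\varepsilon_{t_i})\to0$ in measure, as first $\varepsilon$ and then the mesh tend to $0$. Since $\Lambda^\varepsilon$ is monotone and converges at the partition points, it is Cauchy in measure uniformly in $t$. Removing the discount and letting $\tau\uparrow\infty$ gives $\ell$.

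*Step 3: proof of (7).* By monotone convergence and Lemma 5, we may assume that $H$ vanishes after a fixed time. Letting $\varepsilon\to0$ in (5) gives
$$\int e^{-\lambda t}H_t\,d\ell^y_t=u*\boldsymbol\pi(y)+K\boldsymbol\nu(y)+N(y),\qquad\mathbb EN(y)=0 .$$
Here $K\boldsymbol\nu$ is the jointly measurable version given by convergence in $\mathbb P\otimes m$-measure.

The functions $g^H_\varepsilon$ converge in $m$-measure, so Fatou's lemma along a subsequence gives $h^H<\infty$ a.e. Hence $K\boldsymbol\nu(y)$ is integrable for a.e. $y$. It remains to prove that $\mathbb EK\boldsymbol\nu=K\nu^H$.

Let $\bar{\boldsymbol\nu}_n$ be the average of $n$ independent copies of $\boldsymbol\nu$. By the strong law of large numbers, $\bar{\boldsymbol\nu}_n\rightharpoonup\nu^H$ almost surely. Lemma 5 then gives $K\bar{\boldsymbol\nu}_n\to K\nu^H$ in $m$-measure. By linearity, the strong law and Fubini's theorem, almost surely we also have $K\bar{\boldsymbol\nu}_n\to\mathbb EK\boldsymbol\nu$ $m$-a.e. The two limits agree. ∎

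**Lemma 7 (locality).** Let $X,Y$ be perturbed processes with the same $L$, and let $m$ be Wolff-finite. Then, $\mathbb P\otimes m$-a.e.,
$$1_{\{X_t=Y_t\}}\,d\ell^y_t(X)=1_{\{X_t=Y_t\}}\,d\ell^y_t(Y).$$

*Proof.* The difference $D=Y-X$ is continuous and of finite variation, so $1_{\{D=0\}}dD=0$. Let $\tau$ be localizing for both processes, and let $H=1_F1_{[t_0,\tau)}$ with $F\in\mathcal F_{t_0}$. Write (7) for $X$ and for $Y$ with the weight $H\chi(D/\delta)$, and subtract. We claim that the right side tends to $0$ in $m$-measure as $\delta\to0$. It has three parts.

- The difference of the two drift measures tends to $0$ in norm, since $1_{\{D=0\}}dD=0$. Lemma 5 applies.
- The part containing $dH$ is at most $2\sup_{|z-z'|\le\delta}|u(z)-u(z')|$ in absolute value.
- The remaining part is the continuous function
$$y\mapsto\mathbb E\int e^{-\lambda t}H_t\,\delta^{-1}\chi'(D_t/\delta)\big[u(y-X_t)-u(y-Y_t)\big]dD_t .$$
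The bracket equals $-D_t\int_0^1k(y-X_t-\theta D_t)\,d\theta$. So this function is $K\sigma^\delta$ for a measure with $\|\sigma^\delta\|\le C\,\mathbb E\int_0^\tau1_{\{0<|D|\le\delta\}}|dD|\to0$. Lemma 5 applies again.

Consequently, for $m$-a.e. $y$,
$$\mathbb E\int e^{-\lambda t}H_t1_{\{D_t=0\}}\big(d\ell^y_t(X)-d\ell^y_t(Y)\big)=0 .$$
Let $E$ be a Borel set on which $\mathbb E[\ell^y_\tau(X)+\ell^y_\tau(Y)]$ is bounded. Since $t_0$ and $F$ were arbitrary,
$$t\mapsto\int_E\int_0^{t\wedge\tau}e^{-\lambda r}1_{\{D_r=0\}}\big(d\ell^y_r(X)-d\ell^y_r(Y)\big)\,m(dy)$$
is a continuous martingale of finite variation. It therefore vanishes. Countably many choices of $E$ and $\tau$ finish the proof. ∎

**Lemma 8 (consistency).** If $\mu=b\,dy$, Definition 1 says that $A_t=\int_0^tb(X_r)\,dr$, with absolute convergence. If $\mu\in K_{\alpha-1}$, it is equivalent to the definition in [MW]. That definition requires $\int_0^t\mu_{2^{-n}}(X_r)\,dr\to A_t$ locally uniformly in probability, with variations almost surely locally bounded along a subsequence.

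*Proof.* Let $m\in K_{\alpha-1}$. Since $d^{-2s}\le|y_1-y_2|^{-s}|y_1-y_3|^{-s}$,
$$\mathcal E(m|_I)\le\int_I\Big(\int_I|y-z|^{-s}m(dz)\Big)^2m(dy).\tag{8}$$
So $[m]=0$, and Proposition 6 applies.

Take $H=1_{[0,\tau)}$ with $\tau$ localizing. Then $g^H_\varepsilon\le C+C|\cdot|^{-s}*|\nu^H|\in L^1(m)$, so $g^H_\varepsilon\to h^H$ in $L^1(m)$. By Scheffé's lemma, the convergence to local time up to $\tau$ holds in $L^1(\mathbb P\otimes m)$. Thus every perturbed process satisfies
$$\int_0^tm_\varepsilon(X_r)\,dr\to\int\ell^y_t\,m(dy)\quad\text{locally uniformly in probability.}$$
Taking $m=\mu^\pm$ proves the second claim. Taking $m=f\,dy$ with $0\le f\in C_c$ shows that $\ell$ is the occupation density, which proves the first. ∎

Call $X$ *$m$-dominated* if it has a local time with respect to $m$ and $|dA_t|\le\int d\ell^y_t\,m(dy)$. The next lemma does not assume that $m$ is Wolff-finite.

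**Lemma 9.** If $X$ is $m$-dominated and $A$ is nondecreasing or nonincreasing, then $1$ is a weight, and $|\nu|=fm$ with $\|f\|_{L^2(m)}\le\|u*\pi\|_{L^2(m)}$.

*Proof.* Let $H=1_{[0,\tau)}$ with $\tau$ localizing. Then $\pi^H\le\pi$, and $|\nu^H|=fm$ with $f\le h^H$. Since $k_\varepsilon$ is odd and $\nu^H$ has one sign, $\int k_\varepsilon*\nu^H\,d|\nu^H|=0$. Hence (6) gives
$$\int g^H_\varepsilon f\,dm\le\int(u_\varepsilon*\pi)f\,dm .$$
Fatou's lemma along a subsequence yields $\int f^2dm\le\int h^Hf\,dm\le\int(u*\pi)f\,dm<\infty$. Apply Cauchy–Schwarz and let $\tau\uparrow\infty$. ∎

## 4. Nonnegative drifts

In this section $\lambda=1$. The main estimate pairs a Green function with that of the reversed drift. The smoothed drift $\nu_\varepsilon/g_\varepsilon$ used below is familiar from the superposition principle [F].

**Lemma 10 (cubic inequality).** Let $\nu\ge0$ be a finite measure and $v=\nu_\varepsilon$. Let $G\in C^1_b$ be such that $\bar g=G+k*v$ has a positive infimum. Let $\psi\ge0$ be bounded with compact support, and put $P=u*\psi$.

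Then there are nonnegative $p,\rho\in L^1\cap L^\infty$ with
$$p=P-k*\rho,\qquad\bar g\rho=pv,\qquad\|\rho\|_{\rm loc}:=\sup_y\int_y^{y+1}\rho\le C\|\psi\|_1 .$$
They satisfy
$$\int p\rho=\int P\rho,\qquad\int G\rho=\int Pv,\tag{9}$$
and
$$\int p^2v+c_0\iiint_{d\le r_0}\frac{\rho(y_1)\rho(y_2)v(y_3)}{d^{2s}}\le\int P^2v+2\int G(p-P)\rho+C\|\rho\|^2_{\rm loc}\|\nu\|.\tag{10}$$
The constants depend only on $\alpha$.

*Proof.* The function $b=v/\bar g$ is bounded and Lipschitz. Let $p$ be the Green function of $dZ=dL-b(Z)\,dt$ with initial measure $\psi\,dy$, and put $\rho=bp$. By (6), $p=P-k*\rho$. Also $\int p=\int\psi$.

For $F\in C^2_b$, Itô's formula gives $\int F'\rho=\int F\psi+\int(\Delta_\alpha F-F)p$. Taking translates of a fixed increasing $F$ bounds $\|\rho\|_{\rm loc}$.

Oddness of $k$ gives the first identity in (9). It also gives
$$\int pv=\int Pv+\int\rho\,(k*v)=\int Pv+\int(\bar g-G)\rho ,$$
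and the second identity follows from $\bar g\rho=pv$.

Next, $k*\rho=P-p$ and $k*v=\bar g-G$. Using $\bar g\rho=pv$ once more,
$$\begin{aligned}\iiint S_k\,\rho\otimes\rho\otimes v&=\int(k*\rho)^2v+2\int(k*\rho)(k*v)\rho\\&=\int(P-p)^2v+2\int(P-p)pv+2\int G(p-P)\rho\\&=\int(P^2-p^2)v+2\int G(p-P)\rho .\end{aligned}$$
All integrals converge absolutely, since $k\in L^1$. Now apply Lemma 2. Its error term is controlled by $(1+d)^{-4}\le(1+|y_1-y_3|)^{-2}(1+|y_2-y_3|)^{-2}$. ∎

**Proposition 11.** If $\nu\ge0$ is a finite measure and $k*\nu\ge-M$ Lebesgue-a.e. for some $M\ge0$, then $\nu$ is Wolff-finite.

*Proof.* Let $Q>M+1$. Apply Lemma 10 with $G=Q$ and $\psi=1_{[-R,R]}$. Then $\bar g\ge Q-M$ and $P\le1$. Choose $R$ so large that $\int(1-P)v\le1/Q$. Constants below depend only on $\alpha$, $M$ and $\|\nu\|$.

By (9), $Q\int\rho=\int Pv$. Hence
$$\int\rho\le C/Q,\qquad\int pv=\int\bar g\rho\ge\|\nu\|-C/Q .$$
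The middle term on the right of (10) vanishes by (9), so the right side is at most $\|\nu\|+C/Q^2$. It follows that $\int(p-1)^2v\le C/Q$.

Put $\omega^\varepsilon=\min(Q\rho,v)$. By (10), $\mathcal E(\omega^\varepsilon)\le CQ^2$. Moreover,
$$Q\rho-v=(Q-\bar g)\rho+(p-1)v\le M\rho+|p-1|v,$$
and therefore
$$\|v-\omega^\varepsilon\|_1=\int(Q\rho-v)^++\int(1-P)v\le CQ^{-1/2}.$$

Let $\varepsilon\to0$ along a subsequence on which $\omega^\varepsilon\rightharpoonup\omega$. Then $0\le\omega\le\nu$. By lower semicontinuity, $\mathcal E(\omega)<\infty$ and $\|\nu-\omega\|\le CQ^{-1/2}$. By Lemma 3(a,b), $W^\nu<\infty$ $\omega$-a.e. Thus $\nu(W^\nu=\infty)\le CQ^{-1/2}$, and $Q$ is arbitrary. ∎

**Proposition 12.** If $\mu\ge0$ is Wolff-finite, any two solutions with the same initial law have the same drift measure.

*Proof.* By Lemma 9, the weight $1$ is allowed for both solutions. Let $g^i,h^i$ and $\nu^i=h^i\mu$, $i=1,2$, be the associated objects. Denote their sums by $g,h,\nu$ and their differences by $\hat g,\hat h,\hat\nu$. Then $\hat g=k*\hat\nu$, $|\hat g|\le g$ and $|\hat h|\le h$.

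Fix $\psi$. For $\varepsilon\le1$, apply Lemma 10 with $G=2u_\varepsilon*\pi+\varepsilon$, so that $\bar g=g_\varepsilon+\varepsilon$. The decay of $P$ and the bound on $\|\rho\|_{\rm loc}$ give $\int p\rho=\int P\rho\le C$. By (10),
$$\int p^2\nu_\varepsilon\le C\quad\text{uniformly in }\varepsilon .$$

Set $R^\varepsilon=\hat g_\varepsilon/(g_\varepsilon+\varepsilon)$ and $e^\varepsilon=\hat\nu_\varepsilon-R^\varepsilon\nu_\varepsilon$. Then $|R^\varepsilon|\le1$ and $|e^\varepsilon|\le2\nu_\varepsilon$. Since $P=p+k*\rho$ and $k$ is odd,
$$\int P\hat\nu_\varepsilon=\int p\hat\nu_\varepsilon-\int\rho\hat g_\varepsilon=\int pe^\varepsilon .$$
Cauchy–Schwarz now gives $|\int P\hat\nu_\varepsilon|^2\le C\|e^\varepsilon\|_1$. Furthermore,
$$\|e^\varepsilon\|_1\le\int\varphi(a)\int\big|\hat h(y)-h(y)R^\varepsilon(y+\varepsilon a)\big|\,\mu(dy)\,da .$$

For fixed $a$, apply Lemma 5 to the translates of $\nu^i$ by $-\varepsilon a$, and use (7). This gives $g^i_\varepsilon(\cdot+\varepsilon a)\to h^i$ in $\mu$-measure. So the inner integrand tends to $0$ in measure, and it is at most $2h\in L^1(\mu)$. Hence $\|e^\varepsilon\|_1\to0$.

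Thus $\int(u*\psi)\,d\hat\nu=0$ for every $\psi$. This gives $u*\hat\nu=0$, and so $\hat\nu=0$. ∎

## 5. Signed drifts

Let $m=|\mu|$, and in this section write $\|\cdot\|_2$ for the norm of $L^2(m)$.

**Lemma 13.** There is $\eta_0(\alpha)>0$ such that, if $[m]<\eta_0$, the following holds for all $\lambda\ge\lambda_0(m)$. First, $\|K(fm)\|_2\le\frac14\|f\|_2$. Second, let $\phi$ be a bounded probability density, let $\vartheta$ be bounded and Borel, and put $\sigma=\vartheta\cdot(\phi*(fm))$. Then
$$\sup_a\|(k*\sigma)(\cdot+a)\|_2\le\tfrac14\sup_a\|\vartheta(\cdot+a)f\|_2 .\tag{11}$$

*Proof.* Choose $\delta$ with $[m]_{3\delta}<\eta_0$, and let $m'$ be any translate of $m$. Then $[m+m']_{3\delta}\le2\eta_0$. Apply Lemma 4 to $m+m'$. For $\eta_0$ small, the map $f\mapsto(\chi^\delta k_\varepsilon)*(fm)$ has norm at most $1/8$ from $L^2(m)$ to $L^2(m')$.

For $\varepsilon\le\delta/4$, the rest of the kernel contributes at most $\|m\|\,k^\lambda(\delta/4)$, which tends to $0$ as $\lambda\to\infty$. So for large $\lambda$,
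$$\sup_a\|(k_\varepsilon*(fm))(\cdot+a)\|_2\le\tfrac14\|f\|_2 .$$
Fatou's lemma gives the first claim. For the second, write
$$k_\varepsilon*\sigma(y)=\int\phi(a)\,\big[k_\varepsilon*(\vartheta(\cdot+a)fm)\big](y-a)\,da,$$
apply Minkowski's inequality, and let $\varepsilon\to0$. ∎

This contraction gives uniqueness once we know that $h\in L^2(m)$. The next proof shows that this is automatic.

**Proposition 14.** Let $[m]<\eta_0$ and $\lambda\ge\lambda_0$. For every solution, $h\in L^2(m)$ and $1$ is a weight. Any two solutions with the same initial law have the same drift measure.

*Proof.* We show that every $m$-dominated process satisfies
$$\|h\|_2\le2u^\lambda(0)\|m\|^{1/2}.\tag{12}$$
Stopping $A$ at a localizing time preserves domination. By monotone convergence, we may assume that $A$ has bounded total variation.

*A random shift.* Let $\beta>\lambda$, and adjoin to $\mathcal F_0$ an independent time $T$ with law
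$$\frac\lambda\beta\big(\delta_0+(\beta-\lambda)e^{-\lambda t}dt\big).$$
The process $X'=X_{T+\cdot}=X_T+L'+A'$ is $m$-dominated. Its initial law is $\pi'=\frac\lambda\beta(\pi+(\beta-\lambda)g)$. Since $\mathbb E[e^{-\beta(t-T)}1_{\{T\le t\}}]=\frac\lambda\beta e^{-\lambda t}$, its drift measure with discount $\beta$ is $\nu'=\frac\lambda\beta\nu$.

By (6) and the resolvent identity, the bounded continuous function $F=\frac\beta\lambda u^\beta*\pi'$ satisfies
$$F=u^\lambda*\pi+k^\lambda*\sigma,\qquad\sigma=(\beta-\lambda)u^\beta*\nu .\tag{13}$$

*Monotone envelopes.* Put $Z=X_T+L'$ and
$$Y^+_t=Z_t+\max_{r\le t}A'_r,\qquad Y^-_t=Z_t+\min_{r\le t}A'_r .$$
The drift of $Y^\pm$ moves only on $\{Y^\pm=X'\}$, and there it equals $dA'$. By Lemma 7, both $Y^\pm$ are $m$-dominated. By Lemma 9, their drift measures with discount $\beta$ satisfy
$$|\nu_{Y^\pm}|=\tfrac\lambda\beta f^\pm m,\qquad\|f^\pm\|_2\le\|F\|_2 .$$

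Subtract (6) for $Z$ from (6) for $X'$, and integrate over $(y,\infty)$. This gives
$$u^\beta*\nu'(y)=\mathbb E\int e^{-\beta t}\big(1_{\{X'_t>y\}}-1_{\{Z_t>y\}}\big)dt .$$
The same formula holds for $Y^\pm$. Since $Y^-\le X'\le Y^+$, we obtain $u^\beta*\nu_{Y^-}\le u^\beta*\nu'\le u^\beta*\nu_{Y^+}$. Therefore
$$|\sigma|\le\beta u^\beta*\big((f^++f^-)m\big).$$

Now (13) and (11), with $\phi=\beta u^\beta$ and $|\vartheta|\le1$, give
$$\|F\|_2\le u^\lambda(0)\|m\|^{1/2}+\tfrac12\|F\|_2 .$$
As $\beta\to\infty$ we have $\sigma\rightharpoonup\nu$. By Lemma 5 and (7), $F\to h$ in $m$-measure. Fatou's lemma proves (12).

For a solution it follows that $\mathbb E\int e^{-\lambda t}|dA_t|\le\int h\,dm<\infty$. For two solutions with the same initial law, (7) gives $h^1-h^2=K((h^1-h^2)\mu)$. Lemma 13 then gives $h^1=h^2$. ∎

## 6. Proofs of Theorems A and B

Under the hypothesis of Theorem A, put $\mu_{\rm reg}=\mu$ and use the discount $\lambda=\lambda_0$. Under that of Theorem B, use $\lambda=1$. In both cases $|\mu_{\rm reg}|$ is Wolff-finite.

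### Pathwise uniqueness for $\mu_{\rm reg}$

We take the maximum of two solutions, as in [TTW, LG]. Lemma 7 supplies the extension of that argument to measures, a question raised in [MW].

Let $X^1,X^2$ be solutions with the same $X_0$ and $L$. Their maximum $Y$ is a perturbed process, with
$$dA^Y=1_{\{X^1>X^2\}}dA^1+1_{\{X^1\le X^2\}}dA^2 .$$
By Lemma 7, its local time obeys the same formula. So $Y$ is a solution. By Proposition 12 or 14, for $i=1,2$,
$$\lambda\,\mathbb E\int e^{-\lambda t}(Y_t-X^i_t)\,dt=\nu^Y(\mathbb R)-\nu^i(\mathbb R)=0 .$$
Since $Y-X^i$ is continuous and nonnegative, $X^1=Y=X^2$.

### Tightness

Let $g$ be the Green function of $X^\varepsilon=X_0+L+A^\varepsilon$, so that $g=u*\pi+k*(\mu_\varepsilon g)$. We claim that for every initial law, and for the chosen discount and all larger ones,
$$\|g_\varepsilon\|_{L^2(|\mu|)}\le2u^\lambda(0)\|\mu\|^{1/2}.\tag{14}$$

If $\mu\ge0$, oddness of $k$ gives $\int g^2\mu_\varepsilon=\int(u*\pi)g\mu_\varepsilon$. Then Cauchy–Schwarz and Jensen's inequality give (14).

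In the signed case, let $Q=\sup_a\|g(\cdot+a)\|_{L^2(|\mu|)}$, which is finite because $g$ is bounded. By (11) with $\vartheta=g$, $\phi=\varphi_\varepsilon$ and $f=d\mu/d|\mu|$, we have $Q\le u^\lambda(0)\|\mu\|^{1/2}+Q/4$. This gives (14).

Consequently,
$$\mathbb E\int e^{-\lambda t}|dA^\varepsilon_t|\le\int g_\varepsilon\,d|\mu|\le C\lambda^{1/\alpha-1}.$$
Take $\lambda=1/\delta$ and use the strong Markov property of $X^\varepsilon$. For small $\delta$, the expected variation of $A^\varepsilon$ on $[\tau,\tau+\delta]$ is at most $C\delta^{1-1/\alpha}$, uniformly over $\varepsilon$ and bounded stopping times $\tau$. By Aldous's criterion, $(A^\varepsilon)$ is tight in $C([0,\infty))$.

### Identification of limits

Suppose that $\varepsilon_n,\varepsilon_n'\to0$ and that $(X_0,L,A^{\varepsilon_n},A^{\varepsilon'_n})$ converges in law to $(X_0,L,A,A')$. Independence of increments passes to the limit, so $L$ is stable for the filtration generated by the limit. Lower semicontinuity gives $\mathbb E\int e^{-\lambda t}|dA_t|<\infty$. We show that $X=X_0+L+A$ solves the equation with drift $\mu_{\rm reg}$.

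Let $H=\Phi1_{[t_0,\infty)}$, where $\Phi\in[0,1]$ is a continuous function of finitely many values of the quadruple at times at most $t_0$. Let $g^n,\pi^n,\nu^n$ be the objects associated with $X^{\varepsilon_n}$ and the corresponding weight.

Then $g^n\rightharpoonup g^H$ and $\pi^n\rightharpoonup\pi^H$. The measures $\nu^n$ are bounded in norm, and by (6) any limit point $\sigma$ satisfies $k*\sigma=k*\nu^H$. The Fourier transform of $k$ vanishes only at $0$, so $\nu^n\rightharpoonup\nu^H$.

By (14), a subsequence of $h^n:=\varphi_{\varepsilon_n}*g^n$ converges weakly in $L^2(|\mu|)$ to some $\bar h$. Since $\nu^n=g^n\mu_{\varepsilon_n}$, for $f\in C_0$ we have
$$\Big|\nu^n(f)-\int fh^n\,d\mu\Big|\le\sup_{|z-y|\le\varepsilon_n}|f(z)-f(y)|\int h^n\,d|\mu|\to0 .$$
Thus $\nu^H=\bar h\mu$.

On the other hand, $h^n=u_{\varepsilon_n}*\pi^n+k_{\varepsilon_n}*\nu^n$ converges to $h^H$ in $|\mu_{\rm reg}|$-measure, by Lemma 5 and (7). So $\bar h=h^H$ holds $|\mu_{\rm reg}|$-a.e.

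If $\mu\ge0$, then $\nu^H\ge0$, and $k*\nu^H\ge-u(0)$ by (6). Proposition 11 and Lemma 3(b) show that $\nu^H$ is carried by $\{W^\mu<\infty\}$. In both cases, therefore,
$$\nu^H=h^H\mu_{\rm reg},\qquad h^H\in L^2(|\mu_{\rm reg}|).$$

The choice $H=1$ shows that $\tilde A_t=\int\ell^y_t\,\mu_{\rm reg}(dy)$ converges absolutely and is continuous. Taking total masses for general $H$ gives
$$\mathbb E\Big[\Phi\int_{t_0}^\infty e^{-\lambda t}\,d(A-\tilde A)_t\Big]=0 .$$
So $\int_0^te^{-\lambda r}d(A-\tilde A)_r$ is a continuous martingale of finite variation. Hence $A=\tilde A$, as claimed.

### Conclusion

The same argument applies to $A'$, and pathwise uniqueness gives $A=A'$. Thus all joint limits of pairs of subsequences lie on the diagonal. By [GK, Lemma 1.1], this and tightness imply that $A^\varepsilon$ converges in probability on the original space.

The limit is adapted to the augmented filtration of $(X_0,L)$, and the identification above shows that it gives a solution. A solution shifted at a finite stopping time is again a solution. It is therefore the limit of the classical solutions restarted at that time, which gives the strong Markov property. This proves Theorem A and Theorem B(1).

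Now let $X$ solve (1) with an arbitrary finite $\mu\ge0$. By Lemma 9 and (6), $\nu=h\mu$ is finite and $k*\nu\ge-u(0)$. By Proposition 11 and Lemma 3(b), $h=0$ $\mu$-a.e. on $\{W^\mu=\infty\}$. So the local time vanishes there, and $X$ solves the equation with drift $\mu_{\rm reg}$.

If $\mu_{\rm reg}=0$, then $X=X_0+L$. This process has a jointly continuous local time [B], with $h=u*\pi>0$ everywhere. That forces $\mu=0$, and B(2) follows.

Finally, restrictions of a Wolff-finite measure are Wolff-finite. If $\mu$ is not Wolff-finite, take $E=\{W^\mu=\infty\}$. Then $\mu|_E\ne0$, while $(\mu|_E)_{\rm reg}=0$ by Lemma 3(b). This proves B(3). ∎

## 7. Examples and sharpness

**Proof of Corollary C.** For item 1, (8) gives $[\,|\mu|\,]=0$.

For item 2, let $1/r=1-s/2$. By the Hölder and Young inequalities in Lorentz spaces [O], multiplication by $|b|^{1/2}$ maps $L^2\to L^{r,2}$ and $L^{r',2}\to L^2$. Convolution with $|\cdot|^{-s}$ maps $L^{r,2}\to L^{r',2}$. Apply the composition to $|b|^{1/2}1_I$ and use (8), which is valid for any measure. This gives
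$$[\,|b|\,dy\,]_\delta\le C\sup_{|I|\le\delta}\|b1_I\|_{L^{q,\infty}} .$$
If $b\in L^q$, the right side tends to $0$ with $\delta$.

For item 3, $\mu(B(y,r))=O(r)$ at every Lebesgue point of $b$, so $\mu$ is Wolff-finite.

For the Cantor measures, the Kato integral is comparable to $\int_0(\log\frac1r)^{-\gamma}\frac{dr}r$ on the support, and the Wolff integral is comparable to $\int_0(\log\frac1r)^{-2\gamma}\frac{dr}r$. Apply Theorem B. ∎

When $\gamma>1/2$, the Wolff integral converges uniformly on the support, so $[m_\gamma]=0$. Theorem A therefore also covers $fm_\gamma$ for every bounded signed $f$.

**Smallness is needed for signed drifts.** The example is from [MW]; see also [KY]. Take
$$b(y)=-c\operatorname{sgn}(y)|y|^{1-\alpha}1_{\{|y|\le1\}},$$
for which $[\,|b|\,dy\,]<\infty$. Suppose that $X$ is a solution with $X_0=0$. Let $\tau>0$ be a localizing time no later than the exit from $[-1,1]$.

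For $f(y)=(y^2+\delta^2)^{1/2}$ we have $\Delta_\alpha f=c_\alpha|\cdot|^{1-\alpha}*f''\le C_\alpha|y|^{1-\alpha}$, uniformly in $\delta$. By (6), $X_t\neq0$ for a.e. $t$. Itô's formula and $\delta\to0$ give
$$0\le\mathbb E|X_\tau|\le(C_\alpha-c)\,\mathbb E\int_0^\tau|X_t|^{1-\alpha}dt ,$$
which is impossible for $c>C_\alpha$. By Theorem B, the equation with drift $|b|$ is strongly well posed for every $c$.
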